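\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp B\'ezout bounds for analytic functions]{Zeroes and multiplicities of analytic functions: sharp B\'ezout bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
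For a transcendental analytic function $f$, let $Z_d$ be the largest number of zeroes in a fixed disc of $P(z,f(z))$, with $\deg P\le d$, and let $\nu_d$ be the largest multiplicity at the origin. Comte and Yomdin proved that a polynomial bound for $\nu_d$ implies one for $Z_d$, when the Taylor coefficients of $f$ are rational with moderate denominators. We give a sharp form of this theorem. For integer coefficients we prove $Z_d=O(\nu_{d+k}+d^3/(k+1))$ for $0\le k\le d$, so that $\nu_d\le Z_d\le C\nu_{2d}$. The term $d^3/(k+1)$ is best possible, and $Z_d=O(\nu_d)$ is false. For growing common denominators we find the optimal exponent. We also obtain polynomial bounds for lacunary series with complex coefficients in the whole range of densities where such bounds hold, and we apply these results to rational points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $D_r$ for the disc $\{|z|\le r\}$, and $\cP_d$ for the space of polynomials in $\CC[X,Y]$ of degree at most $d$. Let $f=\sum a_nz^n$ be transcendental and analytic near $D_r$. Two numbers measure how closely algebraic curves can follow the graph $\Gamma_f$ of $f$ over $D_r$:
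\begin{align*}
Z_d(f,r)&=\max_{0\ne P\in\cP_d}\#\{z\in D_r;\ P(z,f(z))=0\},\\
\nu_d(f)&=\max_{0\ne P\in\cP_d}\ord P(z,f(z)).
\end{align*}
Here zeroes are counted with multiplicity, and $\ord$ is the order at $0$. In the terminology of \cite{CY}, a bound for $Z_d$ is a \emph{B\'ezout bound}, and $\nu_d$ is the \emph{transcendence index}. One always has $d(d+3)/2\le\nu_d\le Z_d$. The index $\nu_d$ is a formal invariant, and it is the object of the multiplicity estimates of transcendence theory. We study to what extent it controls $Z_d$.

Polynomial B\'ezout bounds are known for $\exp$ \cite{Ti}, for large classes of entire functions \cite{CP1,CP2,Bru}, and for certain solutions of algebraic differential equations \cite{Bin}. For trajectories of polynomial vector fields with the global D-property, Binyamini and Salant \cite{BS} recently reached the optimal exponent, in terms of the degree \emph{and the height} of a polynomial with algebraic coefficients. Rainer \cite{Ra} bounds $Z_d$ on quasianalytic graphs in terms of a norming constant.

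The closest work is that of Comte and Yomdin \cite{CY}, whose hypotheses bear only on the Taylor coefficients. Suppose that $\nu_d=O(d^\alpha)$, and that $a_n$ is rational with denominator $\exp(O(n^b))$, where $b\ge1$. They prove a polynomial B\'ezout bound, and their proof gives the exponent $\alpha(b+2)+3$ \cite[\S3.2]{CY}. For $\sum z^{2^k}$, after rescaling, this exponent is $9$. We shall see that the true one is $2$. They also treat lacunary series whose exponents satisfy $n_k^2<n_{k+1}\le n_k^q$ \cite[\S3.4]{CY}, and they deduce polylogarithmic bounds for the number $\#\Gamma_f(\QQ,T)$ of rational points of height at most $T$ \cite[\S5]{CY}.

We keep their main tool, the Bautin matrix, and use it differently. If one polynomial has many zeroes on $\Gamma_f$, then so have all its multiples. In a slightly larger degree the Bautin matrix therefore has \emph{many} small singular values, and a lower bound for one minor controls $Z_d$ with the loss of a constant factor only. This is in the spirit of slope inequalities \cite{Bo} and of the theory of filtered linear series \cite{BC}.

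Our results are as follows.

\begin{itemize}
\item[(1)] If $f$ has integer coefficients, then for $0\le k\le d$
\begin{equation}\label{eq:main}
Z_d(f,r)\le C\Big(\nu_{d+k}(f)+\frac{d^3}{k+1}\Big),
\end{equation}
with $C=C(f,r)$ (Theorem \ref{thm:main}). In particular $\nu_d\le Z_d\le C\nu_{2d}$. Moreover, for each $\eps>0$ one has $Z_d\le(1+\eps)\nu_{\lfloor(1+\eps)d\rfloor}$ on a disc independent of $d$ (Theorem \ref{thm:double}).

\item[(2)] One would like to have $Z_d=O(\nu_d)$. This is false: for every choice of $k=o(d)$, the last term of \eqref{eq:main} cannot be replaced by one of smaller order, on any disc (Theorem \ref{thm:shift}).

\item[(3)] Inequality \eqref{eq:main} has a version for coefficients in a number field. For instance, suppose that $\nu_d=O(d^\alpha)$, and that $a_1,\dots,a_n$ are rational with a common denominator $\exp(O(n^s))$, where $s>1$. Then $Z_d=O(d^{\alpha s})$, and this exponent is optimal for all $\alpha\ge2$ and $s>1$ (Theorem \ref{thm:exponent}). Under the hypotheses of \cite{CY} it equals $\alpha(b+1)$.

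\item[(4)] A series with complex coefficients has a polynomial B\'ezout bound if it has $O(x^\kappa)$ terms of degree at most $x$, for some $\kappa<1$, and its tails are not too small (Theorem \ref{thm:lac}). This covers the exponents $2^k$, $k^2$ and $\lfloor k^{1+\eps}\rfloor$. The range $\kappa<1$ cannot be enlarged (Remark \ref{rem:range}).

\item[(5)] We obtain the exact order of $Z_d$ for solutions of linear Mahler systems with integer Taylor coefficients, and for the Ramanujan functions (Corollary \ref{cor:equations}).

\item[(6)] In the situation of (3), $\#\Gamma_f(\QQ,T)=O(\log^{\alpha s}T)$. For integer coefficients this holds with $s=1$. The exponent is optimal when $\alpha>2$ (Theorems \ref{thm:rat} and \ref{thm:ratsharp}).
\end{itemize}

The optimality in (3) refers to common denominators. When only individual denominators are bounded, as in \cite{CY}, we place the best exponent between $\alpha b$ and $\alpha(b+1)$ but do not determine it.

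Section \ref{sec:lin} contains the determinant inequality, for curves in any dimension. Section \ref{sec:plane} gives the upper bounds for plane curves, for lacunary series and for solutions of functional equations. The examples showing sharpness are built in Section \ref{sec:sharp}, and Section \ref{sec:rat} deals with rational points.

\section{Linear families and their Bautin matrices}\label{sec:lin}

In this section $\psi=(\psi_1,\dots,\psi_m)$ is analytic near $D_R$, with components algebraically independent over $\CC$, and $\cP_d$ consists of polynomials in $m$ variables. We define $\nu_d(\psi)$, and $Z_d(\psi,r)$ for $0<r<R$, by means of the functions $P\circ\psi$. A translation changes neither number, so we assume $\psi(0)=0$. We write $\|P\|$ for the Euclidean norm of the coefficients of $P$. The letter $C$ denotes various constants depending only on $\psi$ and $R$.

Let $M_{D,n}:\cP_D\to\CC^{n+1}$ send $P$ to the Taylor coefficients of $P\circ\psi$ of index at most $n$. It is injective exactly when $n\ge\nu_D$. For $n=\nu_D$, its matrix in the monomial basis is the \emph{Bautin matrix} of the family $\cP_D$, in the sense of \cite[\S2]{CY}. Note that $\nu_D\ge\dim\cP_D-1\ge D$.

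\begin{prop}\label{prop:det}
Let $1\le d\le D\le n$. Let $\sigma$ be the rank of $M_{D,n}$, and let $\delta$ be the largest modulus of its minors of size $\sigma$. Suppose that
\[
\gamma:=\dim\cP_{D-d}-\dim\ker M_{D,n}>0 .
\]
Then, for $0<r<R$,
\[
Z_d(\psi,r)\log\frac{R^2+r^2}{2rR}\le n\log^+\frac1r+\frac{C\sigma n+\log(1/\delta)}{\gamma}.
\]
\end{prop}

\begin{proof}
Let $P\in\cP_d$ have norm $1$, let $N$ be the number of zeroes of $P\circ\psi$ in $D_r$, and put $\eps=\|M_{D,n}P\|$. A Blaschke factor of $D_R$ with its zero in $D_r$ has modulus at most $\lambda=2rR/(R^2+r^2)$ on $D_r$. Hence $|P\circ\psi|\le\lambda^N\exp(Cd)$ on $D_r$, and Cauchy's inequalities give
\begin{equation}\label{eq:eps}
\eps\le\lambda^N\max(1,1/r)^n\exp(Cn).
\end{equation}
They also give $\|M_{D,n}\|\le\exp(Cn)$.

Let $A\in\cP_{D-d}$. The Mahler measure of a polynomial $B$ is multiplicative and lies between $2^{-m\deg B}\|B\|$ and $\|B\|$. This gives Gelfond's inequality $\|A\|\le2^{mD}\|PA\|$ (see \cite[\S1.6]{BG}). The jet of a product is the truncated product of the jets, so
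\[
\|M_{D,n}(PA)\|\le\eps\exp(Cn)\|A\|\le\eps\exp(Cn)\|PA\| .
\]
Apply the min-max principle to the subspace $P\cdot\cP_{D-d}$. At least $\dim\cP_{D-d}$ of the $\dim\cP_D$ singular values of $M_{D,n}$ are at most $\eps\exp(Cn)$, and at least $\gamma$ of these are non-zero. The product of the $\sigma$ non-zero singular values is the norm of $\bigwedge^\sigma M_{D,n}$, which is at least $\delta$. Thus $\delta\le\eps^\gamma\exp(C\sigma n)$. Since $\gamma\le\sigma$, the result follows from \eqref{eq:eps}.
\end{proof}

\begin{remark}
Take $D=2d$ and $n=\nu_{2d}$, and write $\delta_{2d}$ for $\delta$. With no arithmetic assumption we get
\[
Z_d=O\big(\nu_{2d}+d^{-m}\log^+(1/\delta_{2d})\big).
\]
In the general bound of \cite[\S2]{CY}, the logarithm of the minor is multiplied by the Bautin index. Here it is divided by $d^m$.
\end{remark}

\begin{defn}
Suppose that the Taylor coefficients of $\psi$ lie in a number field $\KK\subset\CC$. Give weight $i$ to each coefficient of index $i\ge1$. The \emph{size} of $\psi$ is the non-decreasing function $\Psi(n)=n+h_n$. Here $h_n$ is the absolute logarithmic Weil height of the projective point whose coordinates are all the products of coefficients of total weight at most $n$, including the empty product $1$. The size of a function $f$ is that of the curve $(z,f)$.
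\end{defn}

\begin{remark}\label{rem:size}
For $\KK=\QQ$, $\Psi(n)$ is, up to $O(n)$, the logarithm of the common denominator of these products. So $\Psi(n)=O(n)$ for integer coefficients.

Suppose that the coefficients of index at most $n$ have a common denominator $\exp(O(n^s))$, with $s>1$. Order the factors of a product by decreasing weight. The $j$-th factor has weight at most $n/j$, whence $\Psi(n)=O(\sum_j(n/j)^s)=O(n^s)$. Individual denominators $\exp(O(n^b))$ give $s=b+1$.
\end{remark}

\begin{lem}\label{lem:liouville}
If the coefficients of $\psi$ lie in a number field, then in Proposition \ref{prop:det} one has
\begin{equation}\label{eq:arith}
Z_d(\psi,r)\log\frac{R^2+r^2}{2rR}\le n\log^+\frac1r+C\,\frac{\sigma}{\gamma}\,\Psi(n).
\end{equation}
\end{lem}

\begin{proof}
Each entry of $M_{D,n}$ is a sum of at most $2^n$ products of weight at most $n$. A minor of size $\sigma$ is thus a sum of at most $\sigma!\,2^{n\sigma}$ signed monomials of degree $\sigma$ in these products. As $\sigma\le n+1$, its height is at most
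\[
\sigma(h_n+n\log2+\log\sigma)\le2\sigma\Psi(n).
\]
Liouville's inequality \cite[\S1.5]{BG} gives $\log(1/\delta)\le2[\KK:\QQ]\sigma\Psi(n)$.
\end{proof}

\begin{thm}\label{thm:double}
Let the coefficients of $\psi$ lie in a number field.
\begin{enumerate}
\item For each $r<R$, $Z_d(\psi,r)=O(\Psi(\nu_{2d}))$. In particular, if $\nu_d=O(d^\alpha)$ and $\Psi(n)=O(n^s)$, then $Z_d(\psi,r)=O(d^{\alpha s})$.
\item If $\Psi(n)=O(n)$, then for each $\eps>0$ there is $r>0$ such that
\[
\nu_d\le Z_d(\psi,r)\le(1+\eps)\,\nu_{\lfloor(1+\eps)d\rfloor}\qquad\text{for all }d\ge1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We apply \eqref{eq:arith} with $n=\nu_D$. The kernel is zero, so
\[
\frac\sigma\gamma=\frac{\dim\cP_D}{\dim\cP_{D-d}}\le\Big(\frac{D+1}{D-d+1}\Big)^m .
\]
For $D=2d$ this is at most $2^m$, which proves (1). For $D=\lfloor(1+\eps)d\rfloor$ it is at most $(1+2/\eps)^m$. Then, for small $r$,
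\[
Z_d\log\frac{R}{2r}\le\nu_D\Big(\log\frac1r+C_\eps\Big),
\]
where $C_\eps$ is independent of $r$ and $d$. This proves (2).
\end{proof}

\section{B\'ezout bounds for transcendental curves}\label{sec:plane}

\subsection{The sharp bound through the transcendence index}

We return to $\psi=(z,f)$. The index $\nu_{2d}$ can be arbitrarily larger than $\nu_d$. In the plane, such a jump is always caused by a single curve, because of the following form of B\'ezout's theorem.

\begin{lem}\label{lem:bezout}
If $g\in\CC[[z]]$ and $A,B\in\CC[X,Y]$ are coprime, then
\[
\min\big(\ord A(z,g),\ord B(z,g)\big)\le\deg A\,\deg B .
\]
\end{lem}

\begin{proof}
We may assume $g(0)=0$. The left side is the dimension of $\CC[[X,Y]]/(A,B,Y-g(X))$. It is therefore at most the intersection multiplicity of $A$ and $B$ at the origin.
\end{proof}

\begin{thm}\label{thm:main}
Let $f$ be transcendental and analytic near $D_r$, with Taylor coefficients in a number field. There is $C=C(f,r)$ such that, for all $d\ge1$ and $0\le k\le d$,
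\[
Z_d(f,r)\le C\Big(\Psi(4\nu_{d+k})+\frac d{k+1}\Psi(16d^2)\Big).
\]
In particular \eqref{eq:main} holds whenever $\Psi(n)=O(n)$.
\end{thm}

\begin{proof}
Put $d'=d+k$ and $D=2d'$, and write $v(A)=\ord A(z,f)$. Call an irreducible $Q\in\cP_D$ \emph{exceptional} if $v(Q)>D\deg Q$. Two non-proportional exceptional polynomials would contradict Lemma \ref{lem:bezout}. So there is at most one, up to a scalar.

Suppose first that there is an exceptional $Q$ of degree $e\le d'$. Among the irreducible elements of $\cP_D$, it maximizes the ratio of $v$ to the degree. Factorization gives $\nu_D\le Dv(Q)/e$. On the other hand,
\[
\nu_{d'}\ge\lfloor d'/e\rfloor\,v(Q)\ge\frac{d'v(Q)}{2e}.
\]
Hence $\nu_{2d}\le\nu_D\le4\nu_{d'}$, and Theorem \ref{thm:double} applies.

Suppose now that there is no such $Q$, and take $n=D^2\le16d^2$. A non-zero element of $\ker M_{D,n}$ has $v>D^2$, so it has an exceptional factor. This factor is unique and has degree greater than $d'$. Therefore $\dim\ker M_{D,n}\le\dim\cP_{d'-1}$, and
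\[
\gamma\ge\dim\cP_{d'+k}-\dim\cP_{d'-1}\ge(k+1)(d'+1).
\]
Since $\sigma\le\dim\cP_D=(2d'+1)(d'+1)$, we have $\sigma/\gamma\le5d/(k+1)$. We conclude by \eqref{eq:arith}.
\end{proof}

\subsection{Lacunary series}

For series with few terms, arithmetic can be dispensed with. Put $\theta=z\,d/dz$. A polynomial in $\theta$ of degree $K$ removes $K$ prescribed terms of a series, while it raises the complexity of an algebraic function only linearly in $K$. Wronskian forms of this observation have been used to bound gaps and multiplicities at a point, see \cite{Du,KS}. Lemmas \ref{lem:theta} and \ref{lem:tau}(3) are variants of these arguments. Theorem \ref{thm:lac} carries the idea over to zeroes in a disc.

\begin{lem}\label{lem:theta}
Let $P\in\cP_d$ be irreducible, with $P_Y\ne0$, and let $K\ge1$. Let $L$ and $B$ be polynomials in one variable, of degrees at most $K$ and $d$. There is $A\in\cP_{2Kd}$ such that every formal or analytic solution $g$ of $P(z,g)=0$ satisfies
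\[
P_Y(z,g)^{2K-1}\big(L(\theta)g-B(z)\big)=A(z,g).
\]
\end{lem}

\begin{proof}
Let $\partial=X(P_Y\partial_X-P_X\partial_Y)$. Define $A_1=-XP_X$ and
\[
A_{j+1}=P_Y\,\partial A_j-(2j-1)A_j\,\partial P_Y .
\]
By induction, $\theta^jg=(A_j/P_Y^{2j-1})(z,g)$ and $\deg A_j\le(2j-1)(d-1)+1$. It remains to clear denominators.
\end{proof}

\begin{thm}\label{thm:lac}
Let $f=\sum a_nz^n$ be analytic near $D_r$, with complex coefficients. Assume that there are $0<\kappa<1$, $p\ge1$ and $C_0>0$ such that, for every $x\ge1$,
\begin{itemize}
\item[(L1)] at most $C_0x^\kappa$ indices $n\le x$ have $a_n\ne0$;
\item[(L2)] some index $n$ with $x<n\le C_0x^p$ has $|a_n|\ge\exp(-C_0x^p)$.
\end{itemize}
Then $f$ is transcendental and $Z_d(f,r)=O\big(d^{\,2p/(1-\kappa)}\big)$.
\end{thm}

For instance, if $|c_k|=1$ for all $k$, the bound is $O(d^{2+\eps})$ for $\sum c_kz^{2^k}$, for every $\eps>0$, and $O(d^4)$ for $\sum c_kz^{k^2}$.

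\begin{proof}
The series $f$ is not a polynomial, and it has arbitrarily long runs of zero coefficients. Its coefficients therefore satisfy no linear recurrence with polynomial coefficients, and $f$ is transcendental.

Rescaling $z$ and $f$ changes only $C_0$. So we assume that $f$ is analytic near $D_1$, that $|f|\le1$ on $D_1$, and that $1/4\le r<1$. Put $\beta=(1-\kappa)/p<1$. Numbers of zeroes add under multiplication, so it suffices to treat an irreducible $P=\sum_{j\le\ell}P_j(X)Y^j$ of degree $d$, with $\ell\ge1$, $P_\ell\ne0$ and $\|P\|=1$. By the Blaschke estimate used for \eqref{eq:eps}, it is enough to show that
\[
N:=-\log\max_{D_{1/4}}|P(z,f)|\le Cd^{2/\beta}.
\]

Let $S$ be the set of roots of the non-zero $P_j$ and of the resultant of $P$ and $P_Y$ with respect to $Y$. It has at most $2d^2$ points. We can thus choose $\rho\in[1/64,1/32]$ so that the circle $\TT=\{|z|=\rho\}$ is at distance at least $1/(300d^2)$ from $S$. Put $\eta=1/(1200d^3)$. For $\zeta\in\TT$, the roots $y_1,\dots,y_\ell$ of $P(z,\cdot)$ are analytic and distinct near the disc $\Delta=\{|z-\zeta|\le\eta\}$. Set
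\[
t_i(\zeta)=\max\Big(0,\,-\log\max_{|z-\zeta|\le\eta/2}|y_i-f|\Big),
\qquad
\mu(\zeta,t)=\#\{i;\ t_i(\zeta)\ge t\}.
\]
Let $\bar\mu(t)$ be the mean of $\mu(\cdot,t)$ over $\TT$.

\smallskip
\emph{Step 1: for every $\zeta\in\TT$, $\sum_it_i(\zeta)\ge N/3-O(d\log2d)$.}

The Mahler measure $\mathcal M(z)=|P_\ell(z)|\prod_i\max(1,|y_i(z)|)$ of $P(z,\cdot)$ satisfies $\log\mathcal M=\log\max_j|P_j|+O(d)$. On $\Delta$, the distance to a point of $S$ differs from its value at $\zeta$ by a factor between $1-1/(4d)$ and $1+1/(4d)$. Each $|P_j|$ therefore stays within a factor $2$ of $|P_j(\zeta)|$, and $\sum_i\log^+|y_i|$ has oscillation $O(d)$ on $\Delta$.

Write $\langle\cdot\rangle$ for the mean over $\partial\Delta$. By subharmonicity, the numbers
\[
b_i=\langle\log^+|y_i|\rangle-\log^+|y_i(\zeta)|
\]
are non-negative, and we have just seen that $\sum_ib_i=O(d)$.

Some $P_j$ has Mahler measure at least $\exp(-O(d))$. Also $|z-\xi|\ge\eta\max(1,|\xi|)$ for $z\in\Delta$ and $\xi\in S$. Hence $\log\mathcal M\ge-O(d\log2d)$ on $\Delta$. The functions $\phi_i=\log|y_i-f|-\log^+|y_i|$ are at most $\log2$, and their sum is $\log|P(z,f)|-\log\mathcal M$. With $\lambda_i=-\langle\phi_i\rangle$, we obtain
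\[
\sum_i\lambda_i\ge N-O(d\log2d).
\]

It remains to check that $t_i(\zeta)\ge\lambda_i/3-3b_i-4$. This is clear if $\lambda_i\le b_i+\log2$. Otherwise, the submean inequality for $\log|y_i-f|$ gives $\phi_i(\zeta)\le b_i-\lambda_i<-\log2$. This forces $|y_i(\zeta)|\le2$, so $\langle\log^+|y_i|\rangle\le b_i+\log2$. Now $\log|y_i-f|$ is the sum of the non-positive function $\phi_i-\log2$ and the non-negative function $\log^+|y_i|+\log2$. For $|z-\zeta|\le\eta/2$, the Poisson kernel of $\Delta$ lies between $1/3$ and $3$. Therefore
\[
\log|y_i(z)-f(z)|\le-\tfrac13(\lambda_i+\log2)+3(b_i+2\log2)\le-\tfrac13\lambda_i+3b_i+4 .
\]

\smallskip
\emph{Step 2: $\bar\mu(t)=O(d^2t^{-\beta})$ for $t\ge C_1d$, where $C_1$ is a large constant.}

Put $x=ct^{1/p}$, where $c>0$ is a small constant chosen before $C_1$. Let $n$ maximize $|a_n|4^{-n}$ among the indices $n>x$. By (L2) the maximum is at least $\exp(-O(x^p))$. Since $|a_n|\le1$, we get for small $c$
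\[
|a_n|\rho^n\ge(|a_n|4^{-n})^3\ge\exp(-t/2),\qquad\text{and so}\qquad ct^{1/p}<n\le t .
\]
Let $L$ be the monic polynomial with simple roots at $0$ and at the indices $m\le2n$ such that $m\ne n$ and $a_m\ne0$. Its degree $K\ge1$ is $O(n^\kappa)$, and $|L(n)|\ge1$. For $m>2n$ and $|z|\le1/16$, the choice of $n$ gives $|a_mz^m|\le4^{n-m}|a_nz^n|\le2^{-m}|a_nz^n|$. Thus, if $C_1$ is large,
\begin{equation}\label{eq:tail}
|L(\theta)f-L(n)a_nz^n|\le|a_nz^n|\sum_{m>2n}\frac{m^K}{2^m}\le2^{-n}|a_nz^n|\le\frac\eta2|a_nz^n| .
\end{equation}

Suppose that $t_i(\zeta)\ge t$. Apply Cauchy's inequality $K$ times, reducing the radius by $\eta/(4K)$ each time. For $|z-\zeta|\le\eta/4$ we find
\begin{equation}\label{eq:close}
|L(\theta)(y_i-f)|\le(2n+4K/\eta)^K\exp(-t)\le\eta\exp(-t/2)\le\eta|a_n|\rho^n .
\end{equation}
The second inequality holds for large $C_1$, because $d,n\le t$ and hence $K\log(2n+4K/\eta)+\log(1/\eta)=O(t^\kappa\log t)$.

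Put $w=L(n)a_n\zeta^n$. On the circle $|z-\zeta|=\eta/(4n)$ we have $8\eta\le n|z/\zeta-1|\le16\eta$. Hence $|z/\zeta|^n\le2$ and $|(z/\zeta)^n-1|\ge4\eta$ there. By \eqref{eq:tail} and \eqref{eq:close}, on this circle
\[
|L(\theta)y_i-L(n)a_nz^n|\le2\eta|w|<|L(n)a_nz^n-w| .
\]
By Rouch\'e's theorem, $L(\theta)y_i-w$ has an isolated zero inside the circle.

The value $w$ is the same for the $n$ points $\zeta'\in\TT$ with $\zeta'^n=\zeta^n$, and the corresponding small discs are disjoint. Let $A$ be given by Lemma \ref{lem:theta} with $B=w$. We have found $\sum_{\zeta'}\mu(\zeta',t)$ distinct common zeroes $(z,y_i(z))$ of $P$ and $A$. If there is at least one, then $P$ does not divide $A$, since the zero is isolated. B\'ezout's theorem gives $\sum_{\zeta'}\mu(\zeta',t)\le2Kd^2$. Averaging over $\zeta$, we get
\[
\bar\mu(t)\le2Kd^2/n=O(d^2n^{\kappa-1})=O(d^2t^{-\beta}).
\]

\smallskip
\emph{Step 3: conclusion.}
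By Step 2 we can choose $t^*=C_2d^{2/\beta}\ge C_1d$ with $\bar\mu(t^*)\le1/2$. On at least half of $\TT$, all the $t_i$ are then less than $t^*$, so that $\sum_it_i(\zeta)=\int_0^{t^*}\mu(\zeta,t)\,dt$. We use $\bar\mu\le d$ for $t\le C_1d$, and Step 2 for larger $t$. For some $\zeta$ we obtain
\[
\sum_it_i(\zeta)\le2\int_0^{t^*}\bar\mu(t)\,dt=O\big(d^2+d^2(t^*)^{1-\beta}\big)=O(d^{2/\beta}).
\]
Step 1 now gives the required bound for $N$.
\end{proof}

\begin{remark}\label{rem:range}
In (L1), $x^\kappa$ cannot be replaced by $x/\omega(x)$ for any non-decreasing function $\omega\ge1$ with $\omega(x)=x^{o(1)}$. Indeed, choose powers of two $m_j$ such that $m_{j+1}>m_j^j$ and $\omega(m_j^{2j})\le\sqrt{m_j}$. Let $f$ be the sum of the $z^n$ for which $n$ is a power of two or, for some $j$, a positive multiple of $m_j$ not exceeding $m_j^j$.

Then (L2) holds with $p=1$. Up to $x$, the $j$-th progression has at most $\min(x,m_j^j)/m_j=O\big(m_j^{-1/2}x/\omega(x)\big)$ terms. So $f$ has $O(x/\omega(x))$ terms up to $x$. But for $m=m_j$, the series $f-z^m/(1-z^m)$ agrees with a polynomial of degree less than $m$ modulo $z^{m^j}$. Thus $\nu_{2m}\ge m^j$, and $f$ has no polynomial B\'ezout bound.
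\end{remark}

\begin{remark}
The series of \cite[\S3.4]{CY} are the $\sum c_kz^{n_k}$ with $n_k^2<n_{k+1}\le n_k^q$ and $|c_k|\ge\exp(-n_k^{p_0})$. The exponent found there is $q^2+p_0q+3$. These series satisfy (L1) for every $\kappa$, and (L2) with $p=q\max(1,p_0)$. For them Proposition \ref{prop:det} gives the exponent $p+1$, through the triangular minor used in \cite{CY}. Take $D=2d$, $n_l\le D<n_{l+1}$ and $n=Dn_{l+1}<n_{l+2}$. The rows of index $i+jn_{l+1}$, with $i+j\le D$, form a triangular matrix with diagonal entries $c_{l+1}^j$. So $M_{D,n}$ is injective, $n\le D^{1+q}$, and $\log(1/\delta)\le\sigma D^{1+p_0q}$.
\end{remark}

For integer coefficients the exact exponent follows from a multiplicity estimate. By the \emph{degree} of an algebraic series $g\in\CC[[z]]$ we mean the total degree of its irreducible equation. For $f\in\CC[[z]]$, let $\tau_e(f)$ be the supremum of $\ord(f-g)$ over the algebraic series $g$ of degree at most $e$.

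\begin{lem}\label{lem:tau}
\begin{enumerate}
\item Distinct algebraic series $g_1,g_2$ of degree at most $e$ satisfy $\ord(g_1-g_2)\le e^2$.
\item If $\tau_e(f)=O(e^\alpha)$ with $\alpha\ge2$, then $f$ is transcendental and $\nu_d(f)=O(d^\alpha)$.
\item Let $K\ge1$, and suppose that $f$ has at most $K$ terms of degree in $]e,2Ke^2]$. If $f$ has a term of degree $n>e$, then $\tau_e(f)\le\max(2Ke^2,n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q$ be the equation of $g_1$. If $Q(z,g_2)\ne0$, then $g_1-g_2$ divides $Q(z,g_2)$. Otherwise it divides $Q_Y(z,g_1)$. In either case Lemma \ref{lem:bezout} bounds the order by $e^2$.

(2) Transcendence is clear. Let $Q$ be irreducible of degree $e$, with $M=\ord Q(z,f)>2e^2$. Then $Q_Y\ne0$, and $\ord Q_Y(z,f)\le e^2$ by Lemma \ref{lem:bezout}. Hensel's lemma provides a root $g\in\CC[[z]]$ of $Q$ with $\ord(f-g)\ge M-e^2$. So every irreducible polynomial of degree $e$ has order at most $\tau_e+2e^2$ along $f$. Now sum over irreducible factors.

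(3) Let $g$ have equation $P\in\cP_e$, with $\ord(f-g)>2Ke^2$. Let $F$ be the truncation of $f$ at degree $e$. Let $L$ be monic, with simple roots at the degrees of the terms in question. Apply Lemma \ref{lem:theta} with $B=L(\theta)F$. Then $\ord A(z,g)>2Ke^2$, so $P$ divides $A$ by Lemma \ref{lem:bezout}. Thus $L(\theta)(g-F)=0$, and $g-F$ is a finite sum of terms of degree greater than $e$. Since $g$ has degree at most $e$, we get $g=F$ and $\ord(f-g)\le n$.
\end{proof}

\begin{prop}\label{prop:lacmult}
Let $f=\sum c_kz^{n_k}$, with $c_k\ne0$, and let $q\ge2$. Suppose that $n_{k+1}=O(n_k^q)$, and that $]x,x^{q+1}]$ contains $O(x^{q-2})$ exponents $n_k$. Then $\nu_d=O(d^q)$. If moreover the $c_k$ are integers and $f$ is analytic near $D_r$, then $Z_d(f,r)=O(d^q)$.
\end{prop}

\begin{proof}
For large $e$, Lemma \ref{lem:tau}(3) applies with $K=O(e^{q-2})$ and $n=O(e^q)$. We conclude by Lemma \ref{lem:tau}(2) and Theorem \ref{thm:double}.
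\end{proof}

Since $\nu_{n_k}\ge n_{k+1}$, the exponent $q$ is optimal. The bound for $\nu_d$ in \cite[\S3.4]{CY} is $d^{q^2}$.

\subsection{Functional and differential equations}

Theorem \ref{thm:double} turns classical multiplicity estimates into B\'ezout bounds.

\begin{cor}\label{cor:equations}
Let $f_1,\dots,f_m$ be analytic near $D_r$ and algebraically independent over $\CC(z)$. Put $\psi=(z,f_1,\dots,f_m)$.
\begin{enumerate}
\item Suppose that $f_i\in\ZZ[[z]]$ and $f_i(z^q)=A_{i0}(z)+\sum_jA_{ij}(z)f_j(z)$, with an integer $q\ge2$ and $A_{ij}\in\QQ(z)$. Then $Z_d(\psi,r)\asymp d^{m+1}$.
\item For the Ramanujan functions $E_2,E_4,E_6$ and every $r<1$, one has $Z_d(\psi,r)\asymp d^4$.
\item Suppose that $f_i'=A_i(z,f_1,\dots,f_m)$, where the $A_i$ are polynomials with algebraic coefficients, and that the $f_i(0)$ are algebraic. Then $Z_d(\psi,r)=O(d^{m+1}\log 2d)$.
\end{enumerate}
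\end{cor}

\begin{proof}
In each case it is known that $\nu_d(\psi)=O(d^{m+1})$. For (1) this is due to Nishioka \cite[Theorem 4.3]{Ni}, and for (2) to Nesterenko \cite{Ne}. For (3) it is \cite[Chapter 10, Theorem 1.1]{NP}, which assumes the D-property at $0$. That property holds here, because an invariant variety through $\psi(0)$ contains the whole trajectory, which is Zariski dense.

In (1) and (2), $\Psi(n)=O(n)$, and the lower bounds come from $Z_d\ge\dim\cP_d-1$. In (3), repeated differentiation provides an integer $N\ge1$ such that $N^nf_i^{(n)}(0)$ is an algebraic integer for all $n\ge1$. So $N^nn!$ is a denominator for all products of weight at most $n$. The conjugate series solve the conjugate systems, and therefore converge. Hence $\Psi(n)=O(n\log 2n)$.
\end{proof}

Thus $Z_d\asymp d^2$ for $\sum z^{2^k}$ and for $\prod(1-z^{2^k})$, on every $D_r$ with $r<1$. Unlike the bounds of \cite{BS}, these are uniform over all complex polynomials of degree $d$. On the other hand, \cite{BS} does not need algebraic initial values.

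\section{Sharpness of the bounds}\label{sec:sharp}

We first show that the last term of \eqref{eq:main} is needed. The idea is to let the graph osculate an irreducible curve of degree $d+k+1$ that is extremely close to the union of a curve of degree $d$ and $k+1$ vertical lines.

\begin{thm}\label{thm:shift}
Let $k(d)=o(d)$ be non-negative integers, and let $\omega(d)\to\infty$. There are a transcendental series $f=\sum a_iz^i\in\ZZ[[z]]$, with $|a_i|\le2^i$, and degrees $d_j\to\infty$ such that, for $d=d_j$ and $k=k(d_j)$,
\[
\nu_{d+k}(f)\le(d+k+1)^2,\qquad Z_d(f,4^{-j})\ge\frac{d^3}{(k+1)\,\omega(d)} .
\]
\end{thm}

\begin{proof}
We construct successive truncations of $f$. At step $j$ we are given the truncation $F\in\ZZ[z]$ at some degree $b\ge1$, starting from $F=0$ and $b=1$. Put $r=4^{-j}$. We take $d$ large in terms of $b$ and $j$, and set
\[
k=k(d),\quad e=d+k+1,\quad n=\lfloor d/(2b)\rfloor,\quad H=\lfloor2^{n^2/2}\rfloor,\quad\Phi=1-2X^{e-n}.
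\]
Then $n>b$ and $k+1=o(n)$. Choose distinct roots $\xi_0,\dots,\xi_k$ of $\Phi$, and put $\Theta=\prod_i(X-\xi_i)$. These roots have modulus between $1/2$ and $1$, and their mutual distances are at least $1/e$.

\smallskip
\emph{The curves.} Apply the box principle to the real and imaginary parts of the values at $\xi_0,\dots,\xi_k$. We get a non-zero $A\in\ZZ[X]$ of degree less than $n$, with coefficients bounded by $H$, such that
\[
|A(\xi_i)|\le6nH^{1-n/(2k+2)}\qquad(0\le i\le k).
\]
Write $A=\Theta B+E$ with $\deg E\le k$. By Lagrange interpolation,
\begin{equation}\label{eq:E}
\max_{D_1}|E|\le(k+1)(2e)^k\max_i|A(\xi_i)|\le2^{-n^3/(5k+5)} .
\end{equation}
With $W=Y-F(X)$, define
\[
Q=\Phi\cdot(W-X^n)+AW^n,\qquad P=\frac\Phi\Theta\cdot(W-X^n)+BW^n .
\]
Then $\Theta P=Q-EW^n$. Since $n+bn\le d$, we have $\deg Q=e$ and $\deg P=d$.

The polynomial $\Phi$ is irreducible over $\QQ$, of degree greater than $\deg A$, so $\Phi$ and $A$ are coprime. As a polynomial in $W$ over $\CC[X]$, $Q$ is therefore primitive, and it satisfies Eisenstein's criterion at $X-\xi_0$. Thus $Q$ is irreducible over $\CC$.

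\smallskip
\emph{The branch.} Iterate the map $g\mapsto z^n-Ag^n/\Phi$, starting from $0$. Since $\Phi(0)=1$, the iterates converge formally to a series $g\in z^n\ZZ[[z]]$ with $Q(z,F+g)=0$. On $D_{1/2}$ we have $|\Phi|\ge1/2$ and $|A|\le2H$. As $2^{-n}+4H2^{n-n^2}\le2^{1-n}$, all the iterates are bounded there by $2^{1-n}$. It follows that the $i$-th coefficient of $g$ has modulus at most $2^{1-n+i}$, and that $|g|\le2^{1-n}$ on $D_{1/4}$.

Put
\[
M=\Big\lfloor\frac{n^3}{20j(k+1)}\Big\rfloor .
\]
For large $d$ we have $M>e^2$ and $M\ge d^3/((k+1)\omega(d))$. By \eqref{eq:E}, $|E|\le r^{2M}<r^M/8$ on $D_1$. We take as the next truncation that of $F+g+z^M$ at degree $3M$. It extends $F$, and it respects the bound $|a_i|\le2^i$. This completes the construction.

\smallskip
\emph{Verification.} Put $u=f-F$. The series $u-g-z^M$ has order greater than $3M$, and its $i$-th coefficient is bounded by $2^{i+1}$. On $D_r$ it is therefore bounded by $2^{1-M}|z|^M\le|z|^M/2$. In particular $|u|\le2^{2-n}$ on $D_r$. We have
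\[
Q(z,f)=(u-g)\Big(\Phi+A\sum_{i<n}u^ig^{n-1-i}\Big),
\]
and on $D_r$ the last factor has modulus at least $1/2-2Hn2^{(2-n)(n-1)}\ge1/4$. Hence $Q(z,f)$ has order $M$ at $0$, and modulus at least $r^M/8$ on $|z|=r$.

By Rouch\'e's theorem, $\Theta(z)P(z,f)=Q(z,f)-Eu^n$ has at least $M$ zeroes in $D_r$. Since $\Theta$ has none, $Z_d(f,r)\ge M$. Finally, every non-zero element of $\cP_{d+k}$ is coprime to $Q$, and $M>e^2$. Lemma \ref{lem:bezout} gives $\nu_{d+k}\le e^2$. As this holds for arbitrarily large $d$, the series $f$ is transcendental.
\end{proof}

Since $d^2=o(d^3/(k+1))$, and $\omega$ may grow as slowly as we wish, this proves statement (2) of the introduction. It also shows that the degree $(1+\eps)d$ in Theorem \ref{thm:double}(2) cannot be replaced by $d+o(d)$.

We turn to the dependence on the size.

\begin{thm}\label{thm:exponent}
Let $\alpha\ge2$ and $s\ge1$. There is a series $f\in\QQ[[z]]$, convergent for $|z|<1$, whose $n$-th denominator is a power of two not exceeding $\exp(O(n^s))$, such that
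\[
\Psi(n)=O(n^s),\qquad\nu_d(f)=O(d^\alpha),
\]
and $Z_d(f,1/4)\ge d^{\alpha s}$ for infinitely many $d$.
\end{thm}

\begin{proof}
Start from $\sum z^{n_k}$, where $n_1=2$ and $n_{k+1}=\lceil n_k^\alpha\rceil$. Put $N_k=\lceil n_{k+1}^s\rceil$. Select infinitely many $k$ so that the intervals $[n_k,N_k^{\alpha+1}]$ are disjoint. For each selected $k$, multiply the terms of degree in $[n_{k+1},N_k[$ by $8^{-N_k}$, and give $z^{N_k}$ the coefficient $1$. Call the result $f$.

The $n$-th denominator divides $8^{\lceil n^s\rceil}$, so $\Psi(n)=O(n^s)$. Proposition \ref{prop:lacmult} gives $\nu_d=O(d^\alpha)$. For a selected $k$, let $F$ be the truncation of $f$ at degree $d=n_k$. On $|z|=1/4$,
\[
|f-F-z^{N_k}|\le\tfrac13\big(8^{-N_k}+4^{-N_k}\big)<|z^{N_k}| .
\]
So $f-F$ has $N_k\ge d^{\alpha s}$ zeroes in $D_{1/4}$.
\end{proof}

\section{Rational points on the graph}\label{sec:rat}

Let $\Gamma_f(\QQ,T)$ be the set of points of $\Gamma_f\cap\QQ^2$ whose coordinates have numerators and denominators bounded by $T\ge2$ in modulus.

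\begin{thm}\label{thm:rat}
Let $f$ be transcendental and analytic near $D_r$.
\begin{enumerate}
\item If the coefficients of $f$ lie in a number field, $\nu_d=O(d^\alpha)$ and $\Psi(n)=O(n^s)$, then $\#\Gamma_f(\QQ,T)=O(\log^{\alpha s}T)$.
\item If $f$ satisfies {\rm(L1)} and {\rm(L2)}, then $\#\Gamma_f(\QQ,T)=O(\log^{2p/(1-\kappa)}T)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems \ref{thm:double} and \ref{thm:lac}, it suffices to place $\Gamma_f(\QQ,T)$ on $O(1)$ curves of degree $O(\log T)$. This is well known (see \cite{BP,Ma}), and we recall the argument. Cover $[-r,r]$ by finitely many intervals $[x-\eta,x+\eta]$ such that $f$ is analytic near $\{|z-x|\le4\eta\}$. Take $m=\dim\cP_d$ points $(x_l,y_l)\in\Gamma_f(\QQ,T)$ over one interval, and form the determinant of the $x_l^iy_l^j$, with $i+j\le d$.

Replacing $x_l$ by $x+w(x_l-x)$, and $y_l$ by the value of $f$ there, gives a function of $w\in D_4$ of order at least $m(m-1)/2$ at $0$. By Schwarz's lemma, the determinant has modulus at most $m!\,C^{dm}4^{-m(m-1)/2}$. It is rational, with denominator at most $T^{2dm}$. It therefore vanishes when $d\ge C'\log T$, and all the points over the interval then lie on one curve of degree at most $d$.
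\end{proof}

For instance, $\sum z^{2^k}$ and $\prod(1-z^{2^k})$ have $O(\log^2T)$ rational points of height at most $T$ over each $D_r$ with $r<1$. We do not know whether the exponent in (1) is optimal for $\alpha=2$. For $\alpha>2$ it is. We use a construction of St\"ackel's type, as in \cite{Su}, arranged so as to keep control of $\nu_d$.

\begin{thm}\label{thm:ratsharp}
Let $\alpha>2$ and $s\ge1$. There is $f\in\QQ[[z]]$, convergent for $|z|<1$, with $\nu_d=O(d^\alpha)$ and $\Psi(n)=O(n^s)$, whose graph over $D_{1/2}$ satisfies
\[
\#\Gamma_f(\QQ,T)\ge c\,\frac{(\log T)^{\alpha s}}{(\log\log T)^{\alpha s+1}}
\]
for some $c>0$ and arbitrarily large $T$.
\end{thm}

\begin{proof}
Put
\[
\Pi_N(z)=2^{-\lceil\log_2((N+1)!)\rceil}\prod_{q=2}^N(1-qz),
\]
so that $|\Pi_N|\le1$ on $D_1$. We take $f=\sum_{i\ge1}c_iz^{t_i}\Pi_{N_i}(z)$, with $c_i\in\{1,2\}$ and $t_1=N_1=2$. The pairs $(t_i,N_i)$ are produced by two kinds of steps:
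\begin{itemize}
\item an \emph{ordinary} step sets $(t_{i+1},N_{i+1})=(2t_i,N_i)$;
\item a \emph{special} step, from $t_i=n$, sets $(t_{i+1},N_{i+1})=(\lceil n^\alpha\rceil,\lfloor n^{\alpha s}/\log n\rfloor)$.
\end{itemize}
We make infinitely many special steps. Each one comes after a non-empty run of ordinary steps, so long that
\begin{equation}\label{eq:run}
N_i^2\le n\qquad\text{and}\qquad N_i\log_2n\le\lfloor n^{(\alpha-2)/2}/2\rfloor .
\end{equation}
The $N_i$ are non-decreasing, and $N_i\log N_i=O(t_i^s)$. The $m$-th denominator of $f$ is thus a power of two not exceeding $\exp(O(m^s))$, which gives the bound for $\Psi$.

We choose the $c_i$ successively. The class of $f$ modulo $z^{t_i}$ depends only on $c_1,\dots,c_{i-1}$. By Lemma \ref{lem:tau}(1), it contains at most one algebraic series of degree less than $\sqrt{t_i}$. We choose $c_i$ so that $f$ differs from this series in the coefficient of $z^{t_i}$. Then $\tau_e(f)\le t_i$ whenever $e^2<t_i$.

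Now let $t_i\le e^2<t_{i+1}$. If the step from $i$ is ordinary, then $\tau_e\le2e^2$. If it is special and $e\ge n=t_i$, then $\tau_e\le\lceil e^\alpha\rceil$. There remains the case of a special step with $\sqrt n\le e<n$. Put $K=\lfloor e^{\alpha-2}/2\rfloor$, so that $2Ke^2\le e^\alpha<t_{i+1}$. By \eqref{eq:run}, $f$ has at most $iN_i\le N_i\log_2n\le K$ terms of degree less than $t_{i+1}$. It has a term of degree $n$, because the earlier summands have degree less than $n/2+N_i\le n$. Lemma \ref{lem:tau}(3) gives $\tau_e\le e^\alpha$. By Lemma \ref{lem:tau}(2), $f$ is transcendental and $\nu_d=O(d^\alpha)$.

Finally, consider a special step from $t_i=n$, and let $2\le q\le N_{i+1}$. All the summands of index greater than $i$ vanish at $1/q$. So $f(1/q)$ is the value at $1/q$ of a polynomial of degree at most $2n$, whose coefficients have a common denominator $2^{O(n)}$. This value is bounded. We obtain $N_{i+1}-1$ points of $\Gamma_f(\QQ,T)$, with $\log T=Cn\log n$, and the theorem follows.
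\end{proof}

\end{document}
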